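# Tight bounds for linear sketches of moments: every accuracy, every confidence, and p near 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the number of linear measurements needed to approximate the $\ell_p$ norm on $\mathbb R^n$ within a factor $1+\varepsilon$ with probability $1-\delta$. The result holds for all $n,\varepsilon,\delta$, uniformly for $p$ in any bounded interval $(2,p_0]$. For fixed $p$ it closes the gap between the bounds of Ganguly and Woodruff. For constant $\varepsilon$ and $\delta$ the answer is $\Theta(n^{1-2/p}\min\{n^{1-2/p},\log n\})$, which settles the case $p=2+o(1)$ left open by Andoni, Nguyễn, Polyanskiy and Wu. We also obtain the tight space bound for general turnstile algorithms, for fixed $p$ and constant $\delta$.

## 1. Introduction

A *linear sketch* consists of a random matrix $A\in\mathbb R^{m\times n}$ and a decoder that sees $Ax$ and the random seed. Let $m_p(n,\varepsilon,\delta)$ be the least $m$ for which some sketch, for every $x\in\mathbb R^n$, outputs a number in $[(1+\varepsilon)^{-1}\|x\|_p,\,(1+\varepsilon)\|x\|_p]$ with probability at least $1-\delta$. Logarithms are natural, and we write
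$$\theta=1-2/p,\qquad L=\log(1/\delta),\qquad F_p(x)=\|x\|_p^p .$$

### Previous results

Fix $p>2$. Andoni, Nguyễn, Polyanskiy and Wu [ANPW] proved $m_p=\Omega(n^\theta\log n)$ for constant $\varepsilon$ and $\delta$. For constant $\delta$, Li and Woodruff [LW] proved the lower bound $\Omega(n^\theta\varepsilon^{-2})$, and Ganguly [G] proved the upper bound $O(n^\theta(\varepsilon^{-2}+\varepsilon^{-4/p}\log n))$. The best previous bounds are those of Ganguly and Woodruff [GW]:
$$n^\theta\big(\varepsilon^{-2}L+\varepsilon^{-2/p}L^{2/p}\log n\big)\ \lesssim_p\ m_p\ \lesssim_p\ n^\theta\big(\varepsilon^{-2}L+\varepsilon^{-4/p}L^{2/p}\log n\big).\tag{1}$$
All these bounds are capped at $n$, and the lower bound in (1) assumes $\delta\ge 2^{-n^{c_p}}$. Jiang, Liu and Yu [JLY], using the lifting theorem of [GLWYZ], showed that the left side of (1) times $\log n$ is a space lower bound for all turnstile algorithms on polynomial-length streams.

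Two gaps remained. First, the second terms in (1) differ by a factor $\varepsilon^{-2/p}$. Second, these results are for fixed $p$, and [ANPW, §3] asks for tight bounds when $p=2+o(1)$. In that range the argument of [ANPW] gives at best $\Omega(n^\theta\log(n^\theta))$.

### New results

**Theorem 1.** Let $2<p\le p_0$, $0<\varepsilon\le1$ and $0<\delta\le1/3$. Put $k=\min\{n,L/\varepsilon^2\}$ and $N=(n/k)^\theta$. Then, with constants depending only on $p_0$,
$$m_p(n,\varepsilon,\delta)\ \asymp\ \mathcal M:=\min\Big\{n,\ \ kn^\theta+kN\min\{N,\ \log(en/k)\}\Big\}.$$

If $kn^\theta\le n$, then $n/k\ge n^\theta$ and $N\ge n^{\theta^2}\ge1+\theta^2\log n$. Hence in that case
$$\theta^2\log(en)\le\min\{N,\log(en/k)\}\le\log(en).\tag{2}$$
Theorem 1 therefore closes both gaps.

* **Fixed $p$.** For all $\varepsilon$ and $\delta$,
$$m_p\asymp_p\min\big\{n,\ n^{1-2/p}(\varepsilon^{-2}L+\varepsilon^{-4/p}L^{2/p}\log n)\big\}.$$
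The lower bound is new. It gains the missing factor $\varepsilon^{-2/p}$ in (1) and removes the restriction on $\delta$.

* **Constant $\varepsilon$ and $\delta$.** Uniformly in $2<p\le p_0$,
$$m_p\asymp n^{1-2/p}\min\{n^{1-2/p},\ \log (en)\}.$$
For $p\to2$ this requires both a new lower bound and a new sketch. The bound of [ANPW] holds with a uniform constant down to $n^\theta=\log n$, that is, $p-2\sim2\log\log n/\log n$. At that point the answer is $\Theta(\log^2n)$, whereas their argument gives at best $\Omega(\log n\log\log n)$. For smaller $p$ the answer is $\Theta(n^{2-4/p})$.

**Theorem 2.** Fix $p>2$. Let $n$ be large, $1/n\le\varepsilon\le1/2$ and $1/n\le\delta\le1/3$. Suppose a one-pass algorithm $(1+\varepsilon)$-approximates $\|x\|_p$ with probability $1-\delta$ on every stream of at most $n^{22}$ updates $x_i\leftarrow x_i\pm1$. Then it uses $\Omega_p(\mathcal M\log n)$ bits.

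For constant $\delta$ this matches the better of the algorithm of [G] and storing $x$. The space complexity is therefore
$$\Theta_p\big(\min\{n,\ n^{1-2/p}(\varepsilon^{-2}+\varepsilon^{-4/p}\log n)\}\cdot\log n\big).$$

The upper bound in Theorem 1 counts measurements only; we do not claim an efficient decoder. We also make no claim for $p\to\infty$.

### Ideas and credit

Gaussian inputs with spikes, and the split into light and heavy columns, are used in [ANPW, LW, GW]. Here the spikes arrive as a Poisson process, and we bound how fast the probability of any event can fall as they arrive. We then average over about $1/\theta$ spike sizes, which no single matrix can handle simultaneously.

The upper bound uses Lévy-process measurements [PW], cosine statistics [KNW], power-law scalings as in precision sampling [AKO], and complex noise to remove bias, as in [KNPW, GW]. Theorem 2 follows from Theorem 1 by the method of [JLY]. We include a short proof of the version of their reduction that we need.

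### Conventions

The constants $c,C$ depend only on $p_0$ and may change from line to line. Changing $\varepsilon$ or $L$ by a constant factor changes $\mathcal M$ by at most a constant factor. We freely use Gaussian concentration for Lipschitz functions and the inequalities of Bernstein, McDiarmid and Dvoretzky–Kiefer–Wolfowitz (DKW).

For a finite measure $\nu$, let $\mathrm{CP}(\nu)$ be the law of the sum of the points of a Poisson process with intensity $\nu$. If $\nu_t$ is affine in $t$ and $Z_t\sim\mathrm{CP}(\nu_t)$, differentiating the exponential series for this law gives
$$\frac{d}{dt}\mathbb E\phi(Z_t)=\int\mathbb E[\phi(Z_t+w)-\phi(Z_t)]\,\dot\nu(dw).\tag{3}$$
This holds for bounded $\phi$. It also holds for polynomially bounded $\phi$ if the jumps are bounded.

## 2. The lower bound

By taking the median of a constant number of copies, we may assume that $L$ exceeds a large constant. In this section $k=L/\varepsilon^2$. We may also assume that $m\le n$ and that $A$ has orthonormal rows. Let $A_i$ be the columns of $A$, and put $\Pi=A^{\mathsf T}A$. Then
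$$\sum_i\Pi_{ii}=\sum_{i,i'}\Pi_{ii'}^2=m.$$
Throughout the section, $g\sim N(0,I_n)$.

### 2.1 One spike

We first show that
$$m\ge c\min\{n,kn^\theta\}.\tag{4}$$
This is the argument of [LW, GW], included to check its uniformity.

The function $\mu(b)=\mathbb E\|g+be_1\|_p$ is convex. For $b\ge0$ it satisfies $b\le\mu(b)\le b+\mu(0)$, and $\mu(0)\le Cn^{1/p}$. Put $b_0=2\mu(0)+2\sqrt k$ and $b_1=(1+20\varepsilon)b_0$. Beyond $b_0$ the slope of $\mu$ is at least $1/2$, so $\mu(b_1)\ge\mu(b_0)+10\varepsilon b_0$. Since $\mu(b_0)\le 3b_0/2$, this gives
$$\mu(b_1)-\varepsilon b_0>(1+\varepsilon)^2(\mu(b_0)+\varepsilon b_0).$$

The norm $\|g+be_i\|_p$ is within $\sqrt{2L}\le\varepsilon b_0$ of $\mu(b)$ with probability at least $1-2e^{-L}$. So, for uniformly random $i$, the sketch distinguishes $g+b_0e_i$ from $g+b_1e_i$ with total error at most $6e^{-L}$.

For every seed, at least half of the indices satisfy $\Pi_{ii}\le2m/n$. Hence some seed and some such index give total error at most $12e^{-L}$. The two laws being tested are then $N(b_0A_i,I)$ and $N(b_1A_i,I)$, which forces $(b_1-b_0)^2\Pi_{ii}\ge cL$. Thus $m\ge cnk/(n^{2/p}+k)$, proving (4).

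### 2.2 A one-sided bound for Poisson arrivals

**Lemma 3.** Let $\mu_0,\mu_1$ be finitely supported finite measures on $\mathbb R^m$. Let $Y_t=G+Z_t$, where $G\sim N(0,I_m)$ and $Z_t\sim\mathrm{CP}(t\mu_0+t\mu_1)$ are independent. Put
$$I=\mu_1(\mathbb R^m)+\iint\langle w,w'\rangle e^{\langle w,w'\rangle}\,\mu_0(dw)\,\mu_0(dw').$$
Let $E$ be a Borel set of positive Lebesgue measure, and let $u(t)=\Pr(Y_t\in E)$. Then for $t\ge1$,
$$\sqrt{\log(1/u(t))}\le\sqrt{\log(1/u(1))}+(t-1)\sqrt I.$$

*Proof.* We may assume that the complement of $E$ also has positive measure, so $0<u<1$. Let $\beta=\mu_1(\mathbb R^m)$, and let $R\sim\mathrm{Poisson}(t\beta)$ count the jumps coming from $\mu_1$. Define
$$W(y)=\int\big(e^{\langle w,y\rangle-\|w\|_2^2/2}-1\big)\,\mu_0(dw).$$
We apply (3). For the $\mu_0$ part, we absorb the added jump into $G$ by the Gaussian change of measure. For the $\mu_1$ part, we use $t\beta\Pr(R=j-1)=j\Pr(R=j)$. The result is
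$$u'(t)=\mathbb E[\mathbf 1_E(Y_t)\,\Xi],\qquad \Xi=W(G)+R/t-\beta.$$
The function $W$ is **convex** and $\mathbb EW(G)=0$. Moreover $\mathbb E\|\nabla W(G)\|_2^2$ equals the double integral in $I$.

Maurey's inequality [M], a case of Prékopa–Leindler, states that $\mathbb Ee^{h(G)}\,\mathbb Ee^{-f(G)}\le1$ whenever $h(y)-f(y')\le\|y-y'\|_2^2/4$ for all $y,y'$. For smooth convex $f$, the tangent-plane inequality lets us take $h=f-\|\nabla f\|_2^2$. Take $f=\lambda W$ with $\lambda>0$. By Jensen's inequality,
$$\mathbb Ee^{-\lambda W(G)}\le\exp\big(\lambda^2\,\mathbb E\|\nabla W(G)\|_2^2\big).$$
We also have
$$\mathbb Ee^{-\lambda(R/t-\beta)}=\exp\big(t\beta(e^{-\lambda/t}-1+\lambda/t)\big)\le e^{\lambda^2\beta}.$$
By independence, $\mathbb Ee^{-\lambda\Xi}\le e^{\lambda^2I}$. Jensen's inequality, conditionally on $Y_t\in E$, now gives
$$-\lambda u'/u\le\lambda^2I+\log(1/u).$$
Optimizing $\lambda$ yields $-u'/u\le2\sqrt{I\log(1/u)}$. Equivalently, $\frac d{dt}\sqrt{\log(1/u)}\le\sqrt I$. ∎

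### 2.3 Many spikes of unknown size

By (4), we may assume that $k<n$ and that $N$ exceeds a large constant. It remains to prove $m\ge ckN\min\{N,\log(n/k)\}$.

**The inputs.** Let $D$ be a large constant and $J=\lceil1/\theta\rceil$. For $0\le j<J$, put
$$a_j=2^{-j/2}(n/k)^{1/p},\qquad q_j=a_j^{-p}.$$
Then $nq_j\ge k$. Since $j<p/(p-2)$,
$$q_ja_j^2=a_j^{2-p}=2^{j(p-2)/2}/N\le v:=2^{p/2}/N.\tag{5}$$
We take $N$ large enough that $v\le1/(1+D)$. Then $a_j>1$ and $q_j\le1/(1+D)$.

Let $S_1,\dots,S_n$ be independent continuous-time simple random walks on $\mathbb Z$ with jump rate 1. Fix $j$ and drop it from the notation. For $1\le t\le t_1:=1+D\varepsilon$, define
$$x^t_i=g_i+aS_i(qt).$$

**The norms are separated.** Let $h(t)=\mathbb E|x_i^t|^p$. Since $qt\le1$, Poisson moment bounds give
$$h(1)\le C,\qquad \mathbb E|x_i^t|^{2p}\le Ct/q,$$
with $C$ independent of $D$. For $p\ge2$,
$$\tfrac12|y+a|^p+\tfrac12|y-a|^p\ge(y^2+a^2)^{p/2}\ge|y|^p+a^p.$$
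Hence (3) gives $h'(t)\ge qa^p=1$.

At time 1, Chebyshev's inequality gives
$$\Pr\big(F_p(x^1)>n(h(1)+\varepsilon)\big)\le \frac C{nq\varepsilon^2}\le \frac CL.$$
At time $t_1$ we need only a lower tail. A sum of independent nonnegative variables $X_i$ falls $s$ below its mean with probability at most $\exp(-s^2/(2\sum\mathbb EX_i^2))$. For large $D$ this gives
$$\Pr\big(F_p(x^{t_1})<n(h(1)+D\varepsilon/2)\big)\le\exp\Big(-\frac{cD^2\varepsilon^2nq}{1+D}\Big)\le e^{-L}.$$
For large $D$ we also have $h(1)+D\varepsilon/2>(1+\varepsilon)^{2p}(h(1)+\varepsilon)$.

Given the seed and $j$, let $u(t)$ be the probability that the output on $x^t$ is at most $(1+\varepsilon)(n(h(1)+\varepsilon))^{1/p}$. Averaging over the seed, for each $j$ we obtain
$$\mathbb Eu(1)\ge7/8,\qquad\mathbb Eu(t_1)\le2e^{-L}.\tag{6}$$

**Averaging over the spike size.** Fix $A$ and put $T=\frac12\log N$. Call column $i$ *heavy at scale $j$* if $a_j^2\Pi_{ii}>T$, and *light* otherwise.

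The vector $Ax^t$ has the form in Lemma 3. Column $i$ contributes mass $q_j/2$ at each of $\pm a_jA_i$. We put this mass in $\mu_1$ if the column is heavy and in $\mu_0$ if it is light. Writing $s_{jii'}=a_j^2\Pi_{ii'}$, the quantity $I$ becomes
$$I_j=q_j\,\#\{i\text{ heavy at scale }j\}+q_j^2\sum_{i,i'\text{ light}}s_{jii'}\sinh s_{jii'}.$$

For the first term, use $q_j\le va_j^{-2}$ from (5). Over the scales at which $i$ is heavy, the numbers $a_j^{-2}$ form a geometric progression of ratio 2 bounded by $\Pi_{ii}/T$. So the first terms sum over $j$ to at most $2vm/T$.

For light $i,i'$ we have $|s_{jii'}|\le T$. On this range, $s\sinh s\le s^2(1+e^T|s|)$. By (5), $q_j^2s_{jii'}^2\le v^2\Pi_{ii'}^2$. For each pair $i,i'$, those values $|s_{jii'}|$ that are at most $T$ sum over $j$ to at most $2T$. So the second terms sum to at most $v^2m(J+2Te^T)$.

Since $e^T=\sqrt N$ and $J\log N\ge\log(n/k)$, we conclude that
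$$\frac1J\sum_jI_j\le\bar I:=Cm\Big(\frac1{N^2}+\frac1{N\log(n/k)}\Big).\tag{7}$$

**Conclusion.** Choose $j$ uniformly at random. By (6), (7) and Markov's inequality, each of the conditions
$$u(1)\ge1/2,\qquad u(t_1)\le8e^{-L},\qquad I_j\le4\bar I$$
fails with probability at most $1/4$. So all three hold for some seed and some $j$. Lemma 3 gives
$$\sqrt{L-\log8}\le\sqrt{\log2}+2D\varepsilon\sqrt{\bar I}.$$
Thus $\bar I\ge ck$. Together with (4), this proves the lower bound in Theorem 1. ∎

## 3. Sketching flat vectors

In Sections 3 and 4 we assume $kn^\theta<n$, since otherwise the identity matrix attains the bound. In particular $k=L/\varepsilon^2$.

Fix a real number $0<K\le n$, and put $N_K=(n/K)^\theta$ and $B=KN_K$. For $U>0$ write $\tau=UK^{-1/p}$. Call a vector $z$ *$U$-flat* if
$$\|z\|_p\le U\qquad\text{and}\qquad\sum_{i:\,|z_i|>\tau}|z_i|^p\le\varepsilon U^p.$$
Such a vector satisfies $\|z\|_2^2\le n^\theta U^2=B\tau^2$. For $y\ge1$ define
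$$V(y)=\min\{y^2,\ (y/\theta)\log(ey/\theta)\}.$$

**Proposition 4.** There are a sketch with $O(kV(N_K))$ rows and an estimator $\hat F$, neither depending on $U$, with the following property. For every $U$ and every $U$-flat $z$, we have $|\hat F-F_p(z)|\le C\varepsilon U^p$ with probability at least $1-Ce^{-L}$.

### 3.1 The decoder

We give two designs, one for each term of $V$. Each specifies tests that compare the observed data with a candidate pair $(z,U)$. The pair is *consistent* if $z$ is $U$-flat and passes the tests. We verify three properties.

* **(a)** If the input $z$ is $U$-flat, then $(z,U)$ is consistent with probability at least $1-Ce^{-L}$.
* **(b)** Consistency is preserved when $U$ increases.
* **(c)** If $(z,U)$ and $(z',U)$ are both consistent, then $|F_p(z)-F_p(z')|\le C_0\varepsilon U^p$.

Given these properties, set
$$\hat F=\inf\{F_p(z')+C_0\varepsilon (U')^p:\ (z',U')\text{ is consistent}\},$$
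or $\hat F=0$ if no pair is consistent. If $(z,U)$ is consistent, then $\hat F\le F_p(z)+C_0\varepsilon U^p$. Applying (b) and (c) at $\max\{U,U'\}$ gives $\hat F\ge F_p(z)-C_0\varepsilon U^p$. Consistency will be a closed condition on the data and the pair, so $\hat F$ is Borel.

Property (b) will be evident from the tests. To check (a) and (c), we rescale so that $\tau=1$ and $U^p=K$.

### 3.2 Measuring a Lévy exponent

Let $X$ be a symmetric Lévy process with $\mathbb EX_1^2=1$ and $\mathbb Ee^{iyX_t}=e^{-t\psi(y)}$. Then $0\le\psi(y)\le y^2/2$. Put $\Psi(z)=\sum_i\psi(z_i)$.

A *$\psi$-row* consists of $n$ independent copies of $X$, all evaluated at one exponentially distributed time of mean $1/B$. Its inner product $Y$ with a $U$-flat vector $z$ satisfies $\mathbb EY^2\le\tau^2$ and
$$\varphi_z(\omega):=\mathbb E\cos(\omega Y)=\frac1{1+\Psi(\omega z)/B}.$$
Take $M=\lceil L/\eta^2\rceil$ independent $\psi$-rows, and let $\hat\varphi(\omega)$ be the empirical mean of $\cos(\omega Y)$. The *$\psi$-test with accuracy $\eta$* is
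$$|\hat\varphi(\omega)-\varphi_z(\omega)|\le4\eta(1+\tau^2\omega^2)\quad\text{for all }\omega\in\mathbb R.\tag{8}$$

The true input passes this test with probability at least $1-e^{-L}$. To see this, take $\tau=1$ and $\Delta=\hat\varphi-\varphi_z$. Then $\Delta$ is even, $\Delta(0)=0$, and $\mathbb E|\Delta'(s)|\le M^{-1/2}$. Hence
$$\mathbb E\sup_\omega\frac{|\Delta(\omega)|}{1+\omega^2}\le\int_0^\infty\frac{\mathbb E|\Delta'(s)|}{1+s^2}\,ds\le\frac\pi{2\sqrt M}.$$
Changing one row changes the supremum by at most $2/M$, so McDiarmid's inequality gives the claim.

If two $U$-flat vectors pass (8) with $\tau=1$, then
$$|\Psi(\omega z)-\Psi(\omega z')|=B\,\frac{|\varphi_z(\omega)-\varphi_{z'}(\omega)|}{\varphi_z(\omega)\varphi_{z'}(\omega)}\le8\eta B(1+\omega^2)^3.\tag{9}$$

### 3.3 A design with $O(kN_K^2)$ rows, for $p\le3$

Define an even function $f$ by $f(0)=f'(0)=0$ and
$$f''(y)=p(p-1)\min\{|y|,1\}^{p-2}.$$
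Then $0\le f(y)\le|y|^p$, and $f(y)=|y|^p$ on $[-1,1]$. Write $f=p(p-1)(\psi_1-\psi_2)$, where
$$\psi_1(y)=y^2/2,\qquad \psi_2''(y)=(1-|y|^{p-2})_+.$$

The function $\psi_1$ is the exponent of Brownian motion. The function $\psi_2''$ is even, continuous, convex on $(0,\infty)$, equal to 1 at 0, and zero at infinity. By Pólya's criterion it is the characteristic function of a symmetric probability measure $\mu$. Therefore
$$\psi_2(y)=\int(1-\cos sy)\,s^{-2}\,\mu(ds).$$
By the Lévy–Khintchine formula, $\psi_2$ is also the exponent of a symmetric Lévy process with $\mathbb EX_1^2=1$.

Use the $\psi_1$-test and the $\psi_2$-test, each with accuracy $\eta=\varepsilon/N_K$. Property (a) was proved in §3.2. For two consistent vectors, (9) at $\omega=1$ gives
$$\Big|\sum_i f(z_i)-\sum_i f(z_i')\Big|\le C\varepsilon K.$$
By flatness, each sum is within $\varepsilon K$ of the corresponding value of $F_p$. This proves (c).

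### 3.4 A design with $O\big(k(N_K/\theta)\log(eN_K/\theta)\big)$ rows

Let $X$ be the compound Poisson process with jump intensity $\frac{p-2}2|s|^{-1-p}\mathbf 1_{|s|\ge1}\,ds$. It has $\mathbb EX_1^2=1$. Let $\psi$ be its exponent. Put
$$H=C_1\log(eN_K/\theta),\qquad t=\frac1{BH},\qquad\Lambda=(p-2)tK=\frac{p-2}{N_KH}.$$
By choosing $C_1$ large, we make $\Lambda$ smaller than any prescribed constant and ensure $4\log(1/\Lambda)\le H$.

We use two tests. The first is the $\psi$-test with accuracy $\varepsilon$.

For the second, take $M=\lceil k/\Lambda\rceil$ further rows, whose entries are independent copies of $X_t$. Let $Y_1,\dots,Y_M$ be the observed measurements, and let $Y_z$ denote such a measurement of a vector $z$. Fix a smooth even function $\phi$ that is nondecreasing on $[0,\infty)$, equal to 0 on $[0,3]$, and equal to 1 on $[4,\infty)$. The second test is
$$\Big|\frac1M\sum_l\phi(Y_l/s)-\mathbb E\phi(Y_z/s)\Big|\le C_2\varepsilon\Lambda\quad\text{for all }s\ge\tau.\tag{10}$$
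The number of rows is as claimed, because $p-2\ge2\theta$.

**A tail bound.** Take $\tau=1$. We have $Y_z\sim\mathrm{CP}(\nu_z)$, where
$$\nu_z(dy)=\frac\Lambda{2K}\,|y|^{-1-p}\sum_{i:\,|z_i|\le|y|}|z_i|^p\ dy.\tag{11}$$
For $U$-flat $z$, the symmetric measure $\nu=\nu_z$ satisfies
$$\nu(dy)\le\tfrac\Lambda2|y|^{-1-p}dy,\qquad\int y^2\,d\nu\le1/H.\tag{12}$$
We claim that every finite symmetric $\nu$ obeying (12) satisfies
$$\Pr(|Y|>1)\le C\Lambda\quad\text{for }Y\sim\mathrm{CP}(\nu),\tag{13}$$
with $C$ independent of $C_1$.

A jump of size greater than $1/4$ occurs with probability at most $4^p\Lambda$. Let $Y'$ be the sum of the other jumps, and put $u=2\log(1/\Lambda)\le H/2$. Splitting the integral at $|y|=1/u$ gives
$$\log\mathbb Ee^{uY'}=\int_{|y|\le1/4}(\cosh uy-1)\,d\nu\le\frac{u^2}H+e^{u/4}\Lambda u^p\le\frac u2+C.$$
Hence $\Pr(|Y'|>1)\le Ce^{-u/2}=C\Lambda$, which proves (13).

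**Property (a).** Let $R$ count the indices $l$ with $|Y_l|>1$. By (13) and Bernstein's inequality, with probability at least $1-2e^{-L}$,
$$|R-\mathbb ER|\le C\sqrt{M\Lambda L}\qquad\text{and}\qquad R\le CM\Lambda.$$
Condition on this set of indices and apply DKW to the $R$ corresponding samples. With total probability at least $1-4e^{-L}$, the empirical frequency of $\{|Y|>s\}$ is within $C\sqrt{\Lambda L/M}\le C\varepsilon\Lambda$ of its probability, simultaneously for all $s\ge1$. For $s\ge1$, the function $\phi(\cdot/s)$ is an average of indicators of such events. So (10) holds for a suitable $C_2$. The first test was handled in §3.2.

**Property (c).** Let $z$ and $z'$ be consistent. Let $Q$ have law
$$\int_0^1\mathrm{CP}\big(r\nu_z+(1-r)\nu_{z'}\big)\,dr.$$
The conditions (12) are preserved by convex combinations, so $Q$ is symmetric and $\Pr(|Q|>1)\le C\Lambda$. Put $h(y)=\mathbb E[\phi(Q+y)-\phi(Q)]$. By (3) and (10),
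$$\Big|\int h\,d(\nu_z-\nu_{z'})\Big|=|\mathbb E\phi(Y_z)-\mathbb E\phi(Y_{z'})|\le2C_2\varepsilon\Lambda.\tag{14}$$
The function $h$ is smooth and even, with $h(0)=0$ and $|h|\le1$. The tail bound on $Q$ gives three further facts:

* $h\ge-C\Lambda$ everywhere;
* $h(y)\ge1-C\Lambda$ for $|y|\ge5$;
* $h$ and its first eight derivatives are at most $C\Lambda$ in absolute value on $[-2,2]$.

Fix a smooth even cutoff $0\le\chi\le1$ that equals 1 on $[-1,1]$ and is supported in $[-2,2]$. Write $h_0=\chi h$ and $h_1=(1-\chi)h$.

By Fourier inversion and $h_0(0)=0$,
$$h_0(y)=\int\beta(\omega)(\cos\omega y-1)\,d\omega,\qquad|\beta(\omega)|\le C\Lambda(1+\omega^2)^{-4}.$$
Also $\int(1-\cos\omega y)\,d\nu_z=t\Psi(\omega z)$ and $tB\le1$. So (9) gives
$$\Big|\int h_0\,d(\nu_z-\nu_{z'})\Big|\le C\varepsilon\Lambda.\tag{15}$$

The function $h_1$ vanishes on $[-1,1]$, and for small $\Lambda$,
$$\gamma:=\int_1^\infty h_1(y)y^{-1-p}\,dy\ge5^{-p}/p-C\Lambda\ge c.$$
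By (11) and flatness,
$$\int h_1\,d\nu_z=\frac\Lambda K\sum_i|z_i|^p\int_{|z_i|}^\infty h_1(y)y^{-1-p}\,dy=\frac{\gamma\Lambda}KF_p(z)+O(\varepsilon\Lambda).$$
The same holds for $z'$. Combining this with (14) and (15) gives $|F_p(z)-F_p(z')|\le C\varepsilon K$, which is (c).

For $p\le3$, use the cheaper of the two designs. For $p>3$ we have $\theta>1/3$, so the second design already has $O(kN_K^2)$ rows. This proves Proposition 4. ∎

## 4. The upper bound

We subtract from $x$ a vector $\hat x$ so that $x-\hat x$ is flat. We then estimate the difference $F_p(x)-F_p(x-\hat x)$ separately.

Put
$$K=\theta^2k,\qquad \ell=\log(en),\qquad M=\lceil C_3(kn^\theta+KN_K\ell)\rceil,$$
where $C_3$ is a large constant. The sketch consists of the matrix from Proposition 4 and two $M\times n$ matrices with independent standard complex Gaussian entries. All three are independent. Each complex row counts as two real rows.

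**Number of rows.** We have $N_K=\theta^{-2\theta}N\le e^{2/e}N$. By (2), $M=O(\mathcal M)$. Also $V(N_K)\le CV(N)$, and
$$V(N)\le CN\min\{N,\log(en/k)\}.$$
To check the last inequality, use $V(N)\le N^2$ and $\log(n/k)=\theta^{-1}\log N$.

* If $N\le e$, it is immediate.
* If $e<N\le1/\theta$, then $N\le\log(n/k)$.
* If $N>\max\{e,1/\theta\}$, then $\log(eN/\theta)\le3\log N$.

Thus the sketch has $O(\mathcal M)$ rows.

The input $x=0$ is recognized almost surely. For the analysis, normalize $\|x\|_p=1$ and put $\sigma=\|x\|_2/\sqrt M$. Since $\|x\|_2^2\le n^\theta$ and $KN_K=n^\theta K^{2/p}$,
$$\sigma\sqrt L\le\varepsilon,\qquad\sigma\sqrt\ell\le K^{-1/p}.\tag{16}$$
Below, "with high probability" means with probability at least $1-Ce^{-L}$.

**Gaussian measurements.** Let $\Gamma$ be either Gaussian matrix. Put $u=x/\|x\|_2$ and $\rho=\|\Gamma u\|_2/\sqrt M$. The matrix $\Gamma(I-uu^*)$ is independent of $\Gamma u$. So we can write
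$$M^{-1}\Gamma^*\Gamma x=\rho^2x+\rho\sigma(I-uu^*)\zeta=x+\rho\sigma\zeta+d.\tag{17}$$
Here $\zeta$ is a standard complex Gaussian vector independent of $\rho$, and $d=(\rho^2-1)x-\rho\sigma(u^*\zeta)u$.

The variable $M\rho^2$ is a sum of $M$ independent standard exponentials, so $|\rho^2-1|\le C\sqrt{L/M}$ with high probability. Hence, with high probability,
$$1/2\le\rho\le2,\qquad\|d\|_2\le C\sigma\sqrt L\le C\varepsilon.$$

**Step 1: flattening.** From the first Gaussian matrix, the decoder computes
$$b=\operatorname{Re}(M^{-1}\Gamma^*\Gamma x),\qquad r=8\sqrt\ell\,\|\Gamma x\|_2/M=8\rho\sigma\sqrt\ell,\qquad\hat x_i=\operatorname{sign}(b_i)(|b_i|-3r)_+.$$
For the analysis, let $x'$ be the point of the box $b+[-r,r]^n$ nearest to $x$. The distance from $\operatorname{Re}\zeta$ to the cube $[-8\sqrt\ell,8\sqrt\ell]^n$ is 1-Lipschitz in $\zeta$ and has mean at most 1. By (17) and Gaussian concentration, with high probability
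$$\|x-x'\|_2\le C\varepsilon,\qquad4\sigma\sqrt\ell\le r\le16\sigma\sqrt\ell.\tag{18}$$

Fix a first matrix satisfying (18). Put $z=x-\hat x$ and $z'=x'-\hat x$. By construction, $|z_i'|\le\min\{4r,|x_i'|\}$. Hence $x'$, $z'$ and $z$ all have $\ell_p$ norm at most $C$. If $|z_i|>8r$, then $|z_i|\le2|x_i-x_i'|$. Therefore
$$\sum_{|z_i|>8r}|z_i|^p\le(2\|x-x'\|_2)^p\le C\varepsilon.$$
By (16), $8r\le128K^{-1/p}$. So $z$ is $U$-flat for a constant $U$.

The decoder obtains the sketch of $z$ by linearity. Proposition 4 gives $|\hat F-F_p(z)|\le C\varepsilon$ with high probability.

**Step 2: the difference.** Let $\mathcal H=\{i:|b_i|>3r\}$. For $i\in\mathcal H$, put $s_i=\operatorname{sign}(b_i)$ and let $D_i\subset\mathbb C$ be the closed disc of radius $2r$ about $b_i$. On $D_i$, both $s_i\xi$ and $s_i(\xi-\hat x_i)$ have real part at least $r$. Thus
$$f_i(\xi)=\operatorname{Re}\big[(s_i\xi)^p-(s_i(\xi-\hat x_i))^p\big]$$
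is harmonic there. It has Lipschitz constant $\lambda_i\le C|b_i|^{p-1}\le C|x_i'|^{p-1}$ on $D_i$. Extend $f_i$ to $\mathbb C$ by composing it with the nearest-point projection onto $D_i$. This preserves the Lipschitz constant.

The function $\Phi(\xi)=\sum_{i\in\mathcal H}f_i(\xi_i)$ is known to the decoder. Since $2p-2\ge p$, its Euclidean Lipschitz constant is at most
$$\|\lambda\|_2\le C\|x'\|_{2p-2}^{p-1}\le C.$$
Moreover, by (18),
$$\Phi(x')=F_p(x')-F_p(z')=F_p(x)-F_p(z)+O(\varepsilon).$$

Let $w$ be the vector (17) for the second Gaussian matrix, and now let $\rho,\zeta$ refer to that matrix. Apply the Lipschitz bound and Gaussian concentration, conditionally on $\rho$. With high probability, $\rho\le2$ and
$$|\Phi(w)-\mathbb E_\zeta\Phi(x'+\rho\sigma\zeta)|\le C\varepsilon.$$

It remains to bound the bias. The disc of radius $r$ about $x_i'$ lies in $D_i$, and $\zeta_i$ is rotation invariant. By the mean value property, the event $|\rho\sigma\zeta_i|\le r$ contributes nothing to
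$$\mathbb E_\zeta[f_i(x_i'+\rho\sigma\zeta_i)-f_i(x_i')].$$
The complementary event has probability at most $e^{-4\ell}$. By Cauchy–Schwarz, it contributes at most $2\lambda_i\sigma e^{-2\ell}$ in absolute value. The total bias is therefore at most $C\sigma\sqrt n\,e^{-2\ell}\le C\varepsilon$.

We conclude that $\Phi(w)+\hat F=(1\pm C\varepsilon)F_p(x)$ with probability at least $1-Ce^{-L}$. The decoder outputs the $p$-th root of the positive part of this number. Adjusting $\varepsilon$ and $L$ by constant factors completes the proof of Theorem 1. ∎

## 5. General turnstile algorithms

We prove Theorem 2. As in [JLY], we feed the algorithm random blocks, condition on its states, and extract a sketch from the large Fourier coefficients.

By repetition we may assume $\delta\le1/6$. For a fixed seed, the algorithm is an automaton with $2^S$ states, and we may assume $S\le n^2$. If the algorithm uses a clock, storing it adds only $O(\log n)$ bits. We show that
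$$m_p(n,2\varepsilon,2\delta)\le C(1+S/\log n).\tag{19}$$
Since $\mathcal M\ge n^\theta\to\infty$, Theorem 2 then follows from Theorem 1.

**The stream.** Suppose first that $n^9\le\|x\|_2\le n^{12}$. Let $R=n^5$ and $D=n^{14}$. Take independent vectors $X_1,\dots,X_R\sim N(0,D^2I_n)$ and $g\sim N(0,I_n)$, and put $Z=g-\sum_jX_j$. Feed the algorithm the blocks
$$X_1,\ \dots,\ X_R,\ x+Z.$$
Each block is rounded to $\mathbb Z^n$ and presented as unit updates in a fixed order.

With probability $1-O(n^{-2})$, the stream has length at most $n^{22}$ and its final vector is within $n^5$ of $x$ in each coordinate. This changes the $\ell_p$ norm by a relative amount at most $n^{-3}$. So the output is a $(1+2\varepsilon)$-approximation of $\|x\|_p$ with probability at least $1-\delta-O(n^{-2})$.

Condition on the seed and on the states after each of the first $R$ blocks. Their joint law does not depend on $x$. The $X_j$ remain independent. The law $\mu_j$ of $X_j$ is now the Gaussian conditioned on an event of some probability $\pi_j$. A union bound over blocks and states shows that, with probability at least $1-n^{-2}$, every $\pi_j$ is at least $2^{-S}n^{-7}$. Assume this holds; otherwise the sketch gives up.

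**The large frequencies lie near a small subspace.** Let
$$\Omega=\Big\{\xi\in\mathbb R^n:\ \prod_j|\hat\mu_j(\xi)|\ge e^{-n^2}\Big\}.$$
Greedily choose a maximal sequence $\xi_1,\dots,\xi_d\in\Omega$, each at distance more than $1/D$ from the span of its predecessors. Let $\mathcal V$ be their span. Then $d\le n$, and all of $\Omega$ lies within $1/D$ of $\mathcal V$.

For each $l$ we have $\sum_j(1-|\hat\mu_j(\xi_l)|)\le n^2$. Hence some $j$ satisfies
$$\sum_l(1-|\hat\mu_j(\xi_l)|)\le n^3/R=n^{-2}.$$
For suitable phases $\alpha_l$, the left side equals $\mathbb E_{\mu_j}\sum_l(1-\cos(\langle\xi_l,X_j\rangle-\alpha_l))$. So, with $\mu_j$-probability at least $1/2$, every $\langle\xi_l,X_j\rangle$ is within $\pi/n$ of $\alpha_l+2\pi\mathbb Z$.

Under the unconditioned Gaussian law, each of these inner products has variance at least 1 given the previous ones. The same event therefore has Gaussian probability at most $(C/n)^d$. It follows that $\pi_j/2\le(C/n)^d$, and so $d\le C(1+S/\log n)$.

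**Shifts orthogonal to $\mathcal V$ are almost invisible.** Let $x_{\mathcal V}$ be the orthogonal projection of $x$ onto $\mathcal V$, and put $v=x-x_{\mathcal V}$. Then $|\langle\xi,v\rangle|\le n^{-2}$ for all $\xi\in\Omega$.

Let $f$ be the conditional density of $Z$, so that
$$|\hat f(\xi)|=e^{-\|\xi\|_2^2/2}\prod_j|\hat\mu_j(\xi)|.$$
Fix a Schwartz function $\kappa$ on $\mathbb R$ with $\hat\kappa=1$ on $[-1,1]$, and set
$$f_1(y)=\int f(y-tn^2v)\,\kappa(t)\,dt.$$
Then $\hat f_1(\xi)=\hat f(\xi)\hat\kappa(n^2\langle\xi,v\rangle)$, which equals $\hat f(\xi)$ on $\Omega$. Fourier inversion gives $\|f-f_1\|_\infty\le Ce^{-n^2}$.

Jensen's inequality applied to $\exp(\|X_j\|_2^2/4D^2)$ gives $\mathbb E_{\mu_j}\|X_j\|_2^2\le CD^2(n+\log(1/\pi_j))$. Consequently
$$\int\|y\|_2\,(f+|f_1|)\,dy\le n^{C}.$$
Splitting the $L^1$ integral at radius $n^{C+2}$, we get
$$\|f-f_1\|_1\le e^{-n^2}n^{O(n)}+n^{-2}=O(n^{-2}).$$
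From the definition of $f_1$, also $\|f_1(\cdot-v)-f_1\|_1\le n^{-2}\|\kappa'\|_1$. Thus the conditional laws of $x+Z$ and $x_{\mathcal V}+Z$ are at total variation distance $O(n^{-2})$.

**The sketch.** Sample the seed and the state sequence, and measure $x_{\mathcal V}$ with $d$ rows. The decoder samples $Z$ from $f$ and runs the automaton from its last state on the rounded block $x_{\mathcal V}+Z$. It fails with probability at most $\delta+O(n^{-2})$.

To handle an arbitrary $x$, add one independent standard Gaussian row $g'$. This row detects $x=0$ almost surely. For $x\ne0$, put $\lambda=n^{10}/|\langle g',x\rangle|$. With probability $1-O(n^{-2})$, we have $n^9\le\|\lambda x\|_2\le n^{12}$. By linearity, the decoder can run on $\lambda x$ and divide its answer by $\lambda$. The total failure probability is at most $2\delta$ for large $n$. This proves (19) and Theorem 2. ∎
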